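# On the largest number of holes in the soliton webs of the KP equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many holes can be present in the $x$-$y$ pattern of a regular line-soliton solution of the Kadomtsev–Petviashvili (KP) equation,
$$(-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0 .$$
Biondini and Kodama found $(N_--1)(N_+-1)$ holes for the solutions with $N_-$ incoming and $N_+$ outgoing solitons that come from the Toda lattice. We prove that an arbitrary regular $(N_-,N_+)$-soliton solution has, at every time, at most
$$(N_--1)(N_+-1)+\binom{N_-}{2}\binom{N_+}{2}$$
holes, and that this number is attained. Extremal solutions are obtained from the Toda solutions by replacing derivatives with finite shifts. The upper bound comes from the second osculating space of the Grassmannian.

## 1. Introduction

The line-soliton solutions of the KP equation
$$(-4u_t+u_{xxx}+6uu_x)_x+3u_{yy}=0 \tag{1.1}$$
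have the form $u=2\partial_x^2\log\tau$, with
$$\tau=\mathrm{Wr}(f_1,\dots,f_a),\qquad f_r=\sum_{j=1}^N A_{rj}e^{\theta_j},\qquad \theta_j=k_jx+k_j^2y+k_j^3t .$$
Here $k_1<\dots<k_N$, and the $a\times N$ matrix $A$ represents a point of the Grassmannian $\mathrm{Gr}(a,N)$. Throughout we write
$$a=N_+\ge1,\qquad b=N_-=N-a\ge1,\qquad N\ge3 .$$
Expanding the Wronskian gives
$$\tau=\sum_I\tau_I,\qquad \tau_I=\Delta_I(A)\,K_I\exp\sum_{i\in I}\theta_i,\qquad K_I=\prod_{i,j\in I,\ i<j}(k_j-k_i). \tag{1.2}$$
The sum runs over the $a$-element subsets of $\{1,\dots,N\}$, and the $\Delta_I$ are the maximal minors of $A$. The solution is regular exactly when $A$ is *totally nonnegative*, that is, when it can be normalized so that all $\Delta_I\ge0$ [4]. It is called *totally positive* when all $\Delta_I>0$.

Biondini and Kodama [1] studied the choice $f_r=\partial_x^{r-1}f$, where $f$ is a sum of $N$ exponentials. These tau-functions also solve the Toda lattice hierarchy. They showed that $b$ solitons come in from $y=-\infty$ and $a$ solitons go out to $y=+\infty$. They also found that the resonant interactions generically form a web with $(a-1)(b-1)$ holes.

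The first of these results was extended to all regular solutions in [2,3]. The second was developed by Kodama and Williams [5], who described the patterns as $t\to\pm\infty$ for every totally nonnegative $A$. For totally positive $A$ they identified the generic asymptotic patterns with reduced plabic graphs [8], which again have $(a-1)(b-1)$ holes. These graphs were studied further in [6,7]. In these counts $A$ is fixed while the variables tend to infinity, so that the sizes of the minors drop out.

At a finite time the sizes of the minors matter, and solitons may cross without resonating. Crossings were related to two-term Plücker relations in [5]. We know of no earlier bound for their number, or for the number of holes, beyond the count $\binom Na$ of terms in (1.2).

We define holes directly from the solution. For a small $\epsilon>0$ and a fixed $t$, a *hole* is a bounded connected component of $\{(x,y):u(x,y,t)<\epsilon\}$. Our main result (Theorem 3.4) is that there is an $\epsilon_0>0$, depending only on $a$ and the $k_j$, with the following property. For $0<\epsilon<\epsilon_0$, every regular solution has at every time at most
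$$H(a,b)=(a-1)(b-1)+\binom a2\binom b2 \tag{1.3}$$
holes. Theorem 4.1 shows that $H(a,b)$ is attained for all $a$ and $b$, whenever the $k_j$ are close to an arithmetic progression. Thus the largest number of holes is quartic in the number of solitons. For example, the $(4,3)$-soliton with $k_j=-3,\dots,3$ displayed in [1] has 6 holes, while another solution with the same asymptotic wavenumbers has 24.

The two terms of (1.3) have different origins. In section 2 we show that a generic totally positive web has $(a-1)(b-1)+X$ holes, where $X$ is its number of crossings. In section 3 we show that the crossings give independent quadratic functions on the space of deformations of the web. The Plücker relations leave room for only $\binom a2\binom b2$ such functions.

The heights that describe our webs are the points of the positive tropical Grassmannian [9]. The associated subdivisions of the hypersimplex are studied in [10,11]. Our problem concerns the cells of such a subdivision that are seen by one plane.

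## 2. Large-scale analysis of the solutions

We begin with a simple case in which the minors create new holes.

**Example 2.1.** Let $a=2$ and $f=\sum_je^{\theta_j}$, and take $f_r=f(x+rL,y,t)$ for $r=1,2$. At $t=0$ and at the point $(Lx,Ly)$ we have, for $i<j$ and $L\to\infty$,
$$L^{-1}\log\tau_{\{i,j\}}\to\big[k_i(x+1)+k_i^2y\big]+\big[k_j(x+2)+k_j^2y\big].$$
Choose $y=-1/(2k_j-2k_i)$ and $x=-1-2k_iy$. As functions of the wavenumber, the two brackets are then concave parabolas with maxima at $k_i$ and $k_j$. Hence each of the $\binom N2$ terms of $\tau$ dominates somewhere. By Proposition 2.3 below this gives $N(N-3)/2$ holes for large $L$, compared with $N-3$ for the Toda solution.

For the general case, put $z=(x,y)$ and $v_j=(k_j,k_j^2)$. Let $e_I\in\mathbb R^N$ be the indicator vector of $I$. Let $\pi:\mathbb R^N\to\mathbb R^2$ be the linear map with $\pi(e_j)=v_j$, and put $v_I=\pi(e_I)$. We write $Sij$ for $S\cup\{i,j\}$.

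**Definition 2.2.** Given real *heights* $h=(h_I)$, let $\ell_I(z)=h_I+v_I\cdot z$. The *cell* at $z$ is the set of those $I$ for which $\ell_I(z)$ is largest. The *region* $I$ is the set of points whose cell is $\{I\}$, provided that this set is nonempty. The complement of the regions is the *web*, and $R(h)$ is the number of regions.

A region survives any small change of $h$ and of the $k_j$.

A nonzero linear function of $v_j$ is a quadratic or linear polynomial in $k_j$. Therefore it is maximized over the $v_I$ either by one cyclic interval of $\{1,\dots,N\}$, or by two consecutive cyclic intervals. It follows that the $N$ cyclic intervals give the corners of the polygon $\mathrm{conv}\{v_I\}$, and that all other $v_I$ are interior points. Thus there are exactly $N$ unbounded regions.

To describe the heights that arise from solutions, we use Postnikov's network parametrization, in the form proved in [9, section 3]. There is a bijection $w\mapsto A(w)$ from $\mathbb R^{ab}$ onto the totally positive Grassmannian, with
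$$\Delta_I(A(w))=\sum_{m\in M_I}e^{m\cdot w}. \tag{2.1}$$
Here each $M_I$ is a finite nonempty list of integer vectors, and $M_{\{1,\dots,a\}}=\{0\}$. Moreover, the coordinates $e^{w_r}$ are Laurent monomials in those $\Delta_I$ whose list has one element. In particular, the one-element lists affinely span $\mathbb R^{ab}$. Put
$$p_I(w)=\max_{m\in M_I}m\cdot w .$$
Then $|\log\Delta_I(A(w))-p_I(w)|\le C_0$, with $C_0$ depending only on $a$ and $b$. We call heights *positive* if they have the form
$$h_I=p_I(w)+\xi\cdot e_I,\qquad w\in\mathbb R^{ab},\quad \xi\in\mathbb R^N . \tag{2.2}$$
The vector $\xi$ corresponds to multiplying column $j$ of $A$ by $e^{\xi_j}$. Time evolution replaces $\xi_j$ by $\xi_j+k_j^3t$, so it suffices to consider $t=0$.

**Proposition 2.3.** *There is an $\epsilon_0>0$, depending only on $a$ and the $k_j$, such that the following hold for $0<\epsilon<\epsilon_0$ and $t=0$.*

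1. *For every totally nonnegative $A$, the components of $\{u<\epsilon\}$ are convex.*
2. *If $A$ is $A(w)$ with column $j$ multiplied by $e^{\xi_j}$, then $u$ has at most $R(h)-N$ holes, with $h$ given by (2.2).*
3. *If the matrices $A_L$ are totally positive and $L^{-1}\log\Delta_I(A_L)\to h_I$ for some real heights $h$, then the solution has at least $R(h)-N$ holes for all large $L$.*

**Proof.** Let $\rho_I=\sum_{J\ne I}\tau_J/\tau_I$, and let $C$ and $\delta_0$ be the constants of Lemma A.1 in the Appendix. Put $C_1=C_0+2\max_I|\log K_I|$. Choose $0<\delta<\min(\delta_0,e^{-2C_1})$, and set $\epsilon_0=\delta/C$.

The sets $\{\rho_I<\delta\}$ are open, convex and disjoint. By Lemma A.1 they cover $\{u<\epsilon\}$, and $u$ is convex on each of them. Hence the components of $\{u<\epsilon\}$ are the nonempty sets among
$$\Omega_I=\{u<\epsilon\}\cap\{\rho_I<\delta\},$$
and these are convex. This proves 1.

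Now let $A$ be totally positive. If $I$ is a cyclic interval, then $\rho_I\to0$ along some ray, so $\Omega_I$ is nonempty and unbounded. Otherwise $v_I$ is interior to the polygon, and $\Omega_I$ is bounded.

In case 2 we have $|\log\tau_J-\ell_J|\le C_1$ for all $J$. By the choice of $\delta$, the set $\Omega_I$ then lies in the region $I$. In case 3, if $z$ lies in the region $I$, then $\rho_I(Lz)\to0$. Hence $Lz\in\Omega_I$ for large $L$. ∎

The local structure of the web comes from the Plücker relations. The first statement below is the usual exchange property of valuated matroids [15].

**Lemma 2.4.** *For positive heights, every cell is the set of bases of a matroid. Moreover, let $i<j<l<m$. If a cell contains both $Sij$ and $Slm$, or both $Sim$ and $Sjl$, then it contains $Sil$ and $Sjm$.*

**Proof.** Apply the Plücker relations to $A(Lw)$ and let $L\to\infty$. For all $I,J$ and $i\in I\setminus J$, we obtain a $j\in J\setminus I$ with
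$$\ell_I+\ell_J\le\ell_{I-i+j}+\ell_{J-j+i}.$$
This gives the exchange axiom for each cell. The three-term relation gives
$$\ell_{Sil}+\ell_{Sjm}=\max(\ell_{Sij}+\ell_{Slm},\ \ell_{Sim}+\ell_{Sjl}),$$
which proves the second statement. ∎

Associate with a cell $\mathcal B$ the polytope $P=\mathrm{conv}\{e_I:I\in\mathcal B\}$. It is the product of the polytopes of the connected components of the matroid, and a component with $n$ elements contributes dimension $n-1$.

Let $d(\mathcal B)$ be the dimension of the kernel of $\pi$ on the direction space of $P$. Suppose that $c=\sum_{I\in\mathcal B}c_Ie_I$ lies in this kernel, with $\sum c_I=0$. If $\mathcal B$ occurs as a cell, then $c\cdot\xi=-\sum c_Ip_I(w)$. Hence, for fixed $w$,

> (2.3) $\mathcal B$ can occur only when $\xi$ lies in a certain affine subspace of codimension $d(\mathcal B)$.

We call $\xi$ *generic* if it avoids the finitely many subspaces with $d(\mathcal B)\ge1$. A generic $\xi$ remains generic under the time evolution, except at finitely many times.

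For generic $\xi$, the map $\pi$ is injective on every $P$. An edge of the web therefore separates two regions $Si$ and $Sj$, with $i<j$. It lies on a line $x+(k_i+k_j)y=\text{const}$, and we say that it has type $[i,j]$. There are three kinds of vertices.

- At a *white* vertex the cell is $\{Si,Sj,Sl\}$, with $i<j<l$. The edges $[i,j]$ and $[j,l]$ lie below the vertex, and $[i,l]$ lies above it.
- At a *black* vertex the cell is $\{T-i,T-j,T-l\}$, with $i<j<l$. The edge $[i,l]$ lies below the vertex, and the other two lie above it.
- At a *crossing* the cell is $\{Sil,Sjl,Sim,Sjm\}$, and two straight lines of types $[i,j]$ and $[l,m]$ pass through each other. By Lemma 2.4 the pairs $\{i,j\}$ and $\{l,m\}$ do not interlace.

The white and black vertices are the Y-shaped resonances of [1].

**Proposition 2.5.** *For positive heights with generic $\xi$, the web has $a(b-1)$ white and $b(a-1)$ black vertices. If it has $X$ crossings, then*
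$$R(h)=ab+1+X ,$$
*so that $(a-1)(b-1)+X$ regions are bounded.*

**Proof.** Give the edge between $Si$ and $Sj$ a weight, equal to the number of elements of $S$ strictly between $i$ and $j$. Consider the total weight of the edges met by a horizontal line as it moves upward.

The total does not change at a crossing, because the two pairs do not interlace. It does not change at a white vertex, because $j\notin S$. It decreases by one at a black vertex, because $j\in T$.

For $y\ll0$ the line meets the $b+1$ regions $\{i,\dots,i+a-1\}$. They are separated by $b$ edges of types $[i,i+a]$, each of weight $a-1$. For $y\gg0$ it meets the regions whose complements are intervals. They are separated by $a$ edges of types $[i,i+b]$, each of weight $0$. Hence there are $b(a-1)$ black vertices.

The number of edges met by the line rises by one at a black vertex and falls by one at a white vertex. So the number of white vertices is $b+b(a-1)-a=a(b-1)$.

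Apart from the $b+1$ regions present for $y\ll0$, each region has a unique lowest point. Each black vertex and each crossing is the lowest point of exactly one region, and a white vertex is the lowest point of none. Thus $R(h)=b+1+b(a-1)+X$. ∎

Propositions 2.3 and 2.5 show that, for large $L$, the solution with parameters $(Lw,L\xi)$ has exactly $(a-1)(b-1)+X$ holes. The number $2ab-N$ of resonant vertices is the one found in [1], whatever the sizes of the minors.

**Remark 2.6.** The Toda solutions have $\Delta_I=K_Ie^{\xi\cdot e_I}$, so the proof of Proposition 2.3 applies to them with $w=0$. The cells are then faces of the hypersimplex, which has no square faces. Hence $X=0$ for generic $\xi$. Since regions survive perturbation, the Toda solutions have at most $(a-1)(b-1)$ holes at every time.

## 3. Crossings in the interaction pattern

In this section we bound $X$. Fix positive heights with generic $\xi$, and let $\mathcal F$ be the set of labels of the regions. For a function $\phi:\mathcal F\to\mathbb R$ and a crossing $q$ with cell $\{Sil,Sjl,Sim,Sjm\}$, put
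$$D_q\phi=\phi(Sil)-\phi(Sjl)-\phi(Sim)+\phi(Sjm).$$
Let $V$ be the space of functions with $D_q\phi=0$ for all $q$. Its elements are the changes of height that keep every crossing straight, so $V$ is the deformation space of the web as a nodal tropical curve (cf. [16]).

**Lemma 3.1.** *We have $\dim V=ab+1$. The products $\phi\psi$ with $\phi,\psi\in V$ span all functions on $\mathcal F$.*

**Proof.** Call an oriented path in the web a *strand* if it goes straight through each crossing and both of its ends run to infinity. A strand defines a function on $\mathcal F$: its value at $I$ is the algebraic intersection number of the strand with any path from a fixed region to the region $I$. At a crossing, this function has equal jumps across the two halves of each line. Hence it belongs to $V$.

The three edges at a white or black vertex do not lie in a half-plane. Consequently, given a linear function that is not constant on any edge, we can continue any path to infinity so that the function is monotone along the continuation.

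Choose a linear function $Y$, close to $y$, that is not constant on any edge and takes distinct values at distinct vertices. Fix a crossing $q$. Choose an affine function $\lambda$ that vanishes at $q$, is not constant on any edge, and has opposite signs on the two edges going up from $q$.

We construct a strand $\gamma_+$ through $q$, along the line whose upper half has $\lambda>0$. Below $q$, continue it with $Y$ decreasing. Above $q$, continue it with $\lambda$ increasing. If this part returns to the level $Y=Y(q)$, which happens in the interior of an edge, continue from there with $Y$ decreasing. Construct $\gamma_-$ along the other line in the same way, using $-\lambda$. Each strand passes through $q$ once. In the half-plane $Y>Y(q)$ they are disjoint, because $\lambda$ has opposite signs on them.

Let $\phi_\pm\in V$ be the corresponding functions. Around $q$, each of them jumps by $\pm1$ across its own line and does not jump across the other. Thus $D_q(\phi_+\phi_-)=\pm1$. Around a crossing $q'$ with $Y(q')>Y(q)$, at least one of the two functions is constant. Thus $D_{q'}(\phi_+\phi_-)=0$.

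This triangular system shows that the map $D=(D_q):\mathbb R^{\mathcal F}\to\mathbb R^X$ is onto, even when restricted to the span of the products. Its kernel is $V$, so $\dim V=R(h)-X=ab+1$ by Proposition 2.5. Finally, $V$ lies in the span of the products because it contains the constants. Hence that span is all of $\mathbb R^{\mathcal F}$. ∎

Next we show that every deformation of the web comes from a deformation of $A$. For the next two lemmas we assume that

> (3.1) the sums $k_i+k_j$ with $i<j$ are distinct, and the coordinates of $w$ are linearly independent over $\mathbb Q$.

Then $p_I(w)=m_I\cdot w$ for a unique vector $m_I\in M_I$.

**Lemma 3.2.** *Under (3.1), $V$ consists exactly of the functions $I\mapsto c_0+c\cdot m_I$, with $c_0\in\mathbb R$ and $c\in\mathbb R^{ab}$.*

**Proof.** Consider a rational affine relation $\sum c_Ie_I=0$, with $\sum c_I=0$, among the members of a cell. It implies $\sum c_Ip_I(w)=0$, and hence $\sum c_Im_I=0$ by (3.1). Therefore

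> (3.2) every affine relation among the $e_I$ of a cell also holds among the $m_I$.

In particular, affine functions of $m_I$ belong to $V$. The full set of the $m_I$ affinely spans $\mathbb R^{ab}$, and $\dim V=ab+1$. So it remains to prove that every $m_J$ lies in the affine span of $\{m_I:I\in\mathcal F\}$.

For arbitrary $\xi'$, let $\mathcal F(\xi')$ be the union of all cells, and let $U(\xi')$ be the affine span of the corresponding $m_I$. For our generic $\xi$ we have $\mathcal F(\xi)=\mathcal F$, since $\pi$ is injective on each cell polytope.

Given $J$, we have $J\in\mathcal F(\xi')$ for an open set of $\xi'$. By (2.3), we can join $\xi$ to a point of this set by a segment $\xi(s)$ along which all cells have $d(\mathcal B)\le1$. It suffices to show that $U(\xi(s))$ is locally constant.

Fix $s_0$. For each $I$, the set of $s$ with $I\in\mathcal F(\xi(s))$ is the projection of a polyhedron, so it is closed. Hence $U(\xi(s))\subseteq U(\xi(s_0))$ for $s$ near $s_0$.

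For the reverse inclusion, note that each $I\in\mathcal F(\xi(s_0))$ belongs to the cell $\mathcal B$ at some vertex $z_0$ of the web. The polytope $P$ of this cell has a two-dimensional projection, so $\dim P$ is 2 or 3. Let $\mathcal B'$ consist of those $I'\in\mathcal B$ that maximize
$$\operatorname{sgn}(s-s_0)\,\dot\xi\cdot e_{I'}+v_{I'}\cdot\zeta$$
over $\mathcal B$ for some $\zeta\in\mathbb R^2$. Looking at the points $z_0+|s-s_0|\zeta$, we see that $\mathcal B'\subseteq\mathcal F(\xi(s))$ for $s$ close to $s_0$. By (3.2), it is enough to show that $\mathcal B'$ affinely spans $P$.

Taking $\zeta$ large shows that $\mathcal B'$ contains the vertices of $P$ over the corners of $\pi(P)$. This settles the case $\dim P=2$.

Let $\dim P=3$. Take $\zeta$ at a point where three or more domains of linearity of the maximum meet. Then $\mathcal B'$ contains all the vertices of some facet $Q$ of $P$. It remains to check that $\pi(Q)\ne\pi(P)$. The product decomposition of $P$ leaves three cases.

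- *$P$ is a cube or a triangular prism.* By (3.1), the polygon $\pi(P)$ has three or four distinct edge directions, respectively. The projection of a facet has fewer.
- *$P$ is a tetrahedron.* Its projection is a quadrilateral, because the $v_j$ are in convex position. Its facets are triangles.
- *$P$ comes from a connected matroid of rank two on four elements.* Number these elements $1<2<3<4$. Then $P$ is an octahedron, or a square pyramid obtained by omitting one pair. By Lemma 2.4 the pairs $13$ and $24$ are present. At least three of the pairs $12,23,34,14$ are present, and they project to corners of $\pi(P)$. Two of these three are complementary. The only facet that can contain two complementary pairs is the base of the pyramid. Its other two vertices are $13$ and $24$, so it misses the third corner.

Thus $\mathcal B'$ spans $P$ in every case. ∎

By Lemmas 3.1 and 3.2, every function on $\mathcal F$ is a polynomial of degree at most two in $m_I$. We now bound the number of independent polynomials of this kind.

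The bound below is the dimension of the affine cone over the second osculating space of the Grassmannian [12]. The proof compares this space with the osculating space of a toric limit, for which see [13]. A similar use of semicontinuity appears in Draisma's work on secant varieties [14].

**Lemma 3.3.** *Under (3.1), the vectors $(1,\ m_I,\ m_I\otimes m_I)$, taken over all $I$, span a space of dimension at most $1+ab+\binom a2\binom b2$.*

**Proof.** Fix $w'\in\mathbb R^{ab}$. For small $\sigma\in\mathbb R^{ab}$, the point $A(w'+\sigma)$ is the row space of $(\mathrm{Id}\ \ Z(\sigma))\,G$. Here $G$ is a fixed invertible $N\times N$ matrix, and $Z$ is a smooth $a\times b$ matrix with $Z(0)=0$.

By the Binet–Cauchy formula, each $\Delta_I(A(w'+\sigma))$ is a common smooth factor times a constant linear combination of the minors of $Z(\sigma)$. Minors of size at least three are $O(|\sigma|^3)$. The minors of sizes 0, 1 and 2 number $1+ab+\binom a2\binom b2$. This number therefore bounds the dimension spanned by the second-order Taylor polynomials at $\sigma=0$ of the functions $\Delta_I(A(w'+\sigma))$.

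Now take $w'=Lw$. By (2.1),
$$\frac{\Delta_I(A(Lw+\sigma))}{\Delta_I(A(Lw))}\to e^{m_I\cdot\sigma}\qquad\text{as } L\to\infty ,$$
together with all derivatives in $\sigma$. The rank of a matrix cannot increase in a limit. Hence the same bound holds for the Taylor polynomials $1+m_I\cdot\sigma+\frac12(m_I\cdot\sigma)^2$. ∎

We can now prove the main result.

**Theorem 3.4.** *Let $k_1<\dots<k_N$, and let $0<\epsilon<\epsilon_0$, with $\epsilon_0$ as in Proposition 2.3. For every totally nonnegative $A\in\mathrm{Gr}(N_+,N_-+N_+)$ and every time $t$, the solution has at most*
$$(N_--1)(N_+-1)+\binom{N_-}2\binom{N_+}2$$
*holes. Moreover, a web with positive heights and generic $\xi$ has at most $\binom{N_-}2\binom{N_+}2$ crossings.*

**Proof.** Suppose first that (3.1) holds and that $\xi$ is generic. By Lemmas 3.1 and 3.2, the vectors $(1,m_I,m_I\otimes m_I)$ with $I\in\mathcal F$ are linearly independent. Lemma 3.3 then gives
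$$R(h)\le1+ab+\binom a2\binom b2 . \tag{3.3}$$
Regions survive small changes of the $k_j$, $w$ and $\xi$. Hence (3.3) holds for all wavenumbers and all positive heights. Proposition 2.5 now gives the bound on crossings. Proposition 2.3 gives the bound on holes for totally positive $A$, because $1+ab-N=(a-1)(b-1)$.

Finally, let $A$ be totally nonnegative, with holes $\Omega_1,\dots,\Omega_n$. Choose points $z_s\in\Omega_s$, and a number $\epsilon'$ with $\max_su(z_s)<\epsilon'<\epsilon$. On the compact sets $\partial\Omega_s$ we have $u=\epsilon$.

The point $A$ is a limit of totally positive points [8], and the corresponding solutions converge uniformly on compact sets. So some totally positive solution $u'$ satisfies $u'(z_s)<\epsilon'$, and $u'>\epsilon'$ on $\partial\Omega_s$, for every $s$. It has at least $n$ holes at level $\epsilon'$. Therefore $n\le H(a,b)$. ∎

## 4. A family of solutions with the largest number of holes

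We now extend Example 2.1. For $L>0$ and $\xi\in\mathbb R^N$, let
$$f=\sum_{j=1}^Ne^{\theta_j+L\xi_j},\qquad f_r(x,y,t)=f(x+rL,y,t),\qquad r=1,\dots,a . \tag{4.1}$$
This is a finite-difference version of the Toda choice $f_r=\partial_x^{r-1}f$. After division of $\tau$ by $L^{a(a-1)/2}$, a Toda tau-function is recovered as $L\to0$. We are interested in the opposite limit.

**Theorem 4.1.** *Let $N_-$ and $N_+$ be arbitrary, and let $(k_1,\dots,k_N)$ be sufficiently close to a given increasing arithmetic progression. There is a $\xi$ such that, for each $0<\epsilon<\epsilon_0$ and all large $L$, the solution (4.1) is regular and has exactly*
$$(N_--1)(N_+-1)+\binom{N_-}2\binom{N_+}2$$
*holes at $t=0$.*

**Proof.** Here $A_{rj}=e^{L(rk_j+\xi_j)}$, so
$$\Delta_I=\prod_{i\in I}e^{L(k_i+\xi_i)}\prod_{i,j\in I,\ i<j}\big(e^{Lk_j}-e^{Lk_i}\big)>0 .$$
For $I=\{i_1<\dots<i_a\}$ we obtain
$$L^{-1}\log\Delta_I\to h_I=\sum_{r=1}^a(rk_{i_r}+\xi_{i_r}).$$
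Put $\mu_r=i_r-r$. The sets $I$ correspond to the sequences $0\le\mu_1\le\dots\le\mu_a\le b$. Telescoping gives
$$\ell_I-\ell_{\{1,\dots,a\}}=\sum_{r=1}^a\sum_{c=1}^{\mu_r}(k_{j+1}-k_j)\,\lambda_{rc},\qquad j=r+c-1, \tag{4.2}$$
where
$$\lambda_{rc}=x+(k_j+k_{j+1})y+r+\eta_j,\qquad \eta_j=\frac{\xi_{j+1}-\xi_j}{k_{j+1}-k_j}.$$

Consider a point at which all $\lambda_{rc}$ are nonzero, increase with $r$ and decrease with $c$. The positive ones then have the form $c\le\mu_r$ for an admissible sequence $\mu$. By (4.2), the corresponding $I$ is the unique maximizer at that point.

Take first $k_j=\alpha j+\beta$, with $\alpha>0$, and $\xi=0$. Then
$$\lambda_{rc}=x+(2\beta-\alpha)y+(1+2\alpha y)\,r+2\alpha y\,c ,$$
so the required monotonicity holds in the strip $-1<2\alpha y<0$. For $r<r'$ and $c<c'$, the lines $\lambda_{rc}=0$ and $\lambda_{r'c'}=0$ meet at
$$2\alpha y=-\frac{r'-r}{(r'-r)+(c'-c)},$$
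which lies in this strip. There are $\binom a2\binom b2$ such pairs of lines.

Choose a smaller closed strip containing all these intersections in its interior. Both the intersections and the monotonicity persist there under small changes of the $k_j$ and of $\xi$. Lines with the same $j$ are parallel and distinct. The $\eta_j$ are independent parameters, so we can choose a small $\xi$ for which no three lines are concurrent.

The $ab$ lines then cut the smaller strip into at least $1+ab+\binom a2\binom b2$ pieces. Different pieces have different sign patterns, and so belong to different regions. Proposition 2.3 gives at least $H(a,b)$ holes for large $L$, and Theorem 3.4 gives equality. ∎

It is instructive to compare three families with $N_-=N_+=M$. An ordinary $M$-soliton solution has $\frac12(M-1)(M-2)$ holes, and a generic Toda solution has $(M-1)^2$ [1]. The solution (4.1) has
$$(M-1)^2+\tfrac14M^2(M-1)^2 .$$
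For $M=3$ these numbers are 1, 4 and 13. In the last case 19 of the 20 exponentials in $\tau$ govern a component of $\{u<\epsilon\}$, and by (3.3) no totally positive solution uses all 20.

Two questions remain open. First, the upper bound holds for all wavenumbers, but we have proved that it is attained only near arithmetic progressions and, by Example 2.1, for all wavenumbers when $N_+=2$. Second, Lemma 3.3 extends to Taylor polynomials of any order $d$. This suggests the bound $\sum_{j\le d}\binom aj\binom bj$ for the number of regions in the space of the first $d$ times of the KP hierarchy. Our proof of Lemma 3.1 uses the plane in an essential way, and we have not proved this extension.

## Appendix: The troughs of a soliton solution

Here we prove the estimates used in Proposition 2.3. They are uniform in $A$ and $t$. Recall that $\rho_I=\sum_{J\ne I}\tau_J/\tau_I$.

**Lemma A.1.** *There are constants $C>0$ and $0<\delta_0<1$, depending only on $a$ and the $k_j$, such that the following hold for every totally nonnegative $A$, every $t$, and every $I$ with $\Delta_I\ne0$.*

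1. *We have $u\le C\rho_I$ everywhere, and $\rho_I\le Cu$ wherever $\tau_I$ is a largest term of $\tau$.*
2. *The function $u$ is convex in $(x,y)$ on the convex set $\{\rho_I<\delta_0\}$.*

**Proof.** All implied constants depend only on $a$ and the $k_j$. Put $r_J=\tau_J/\tau_I$. Call $J=I-i+j$ a *neighbour* of $I$, and write $r_{ij}$ for its $r_J$.

Reduce $A$ so that the columns in $I$ form the identity matrix. The remaining entries are $\pm\Delta_{I-i+j}/\Delta_I$, and $\Delta_J/\Delta_I$ is, up to sign, one of their minors. Expanding that minor gives
$$r_J\lesssim\sum_\sigma\prod_{i\in I\setminus J}r_{i\sigma(i)}, \tag{A.1}$$
where $\sigma$ runs over the bijections $I\setminus J\to J\setminus I$.

Regard $\mathbb P(J)=\tau_J/\tau$ as a probability distribution, and put
$$\alpha_J=\sum_{j\in J}k_j-\sum_{i\in I}k_i .$$
Then $u=2\,\mathrm{Var}\,\alpha\le2\,\mathbb E\alpha^2\lesssim\rho_I$.

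Let $g=\min_j(k_{j+1}-k_j)$, so that $|\alpha_J|\ge g$ for every neighbour $J$. If $\tau_I$ is a largest term, then $\mathbb P(I)\ge\binom Na^{-1}$, and
$$\mathrm{Var}\,\alpha=\sum_{\{J,J'\}}\mathbb P(J)\mathbb P(J')(\alpha_J-\alpha_{J'})^2\ \ge\ g^2\,\mathbb P(I)^2\sum_{i,j}r_{ij}.$$
Since all $r_{ij}\le1$, (A.1) gives $\rho_I\lesssim\sum r_{ij}$. This proves 1.

The function $\rho_I$ is a sum of exponentials of affine functions, so its sublevel sets are convex. Suppose that $\rho_I<\delta_0<1$. Fix a direction $\zeta\in\mathbb R^2$, and put $\beta_J=\zeta\cdot(v_J-v_I)$. Then $\frac12\partial_\zeta^2u$ is the joint cumulant of $(\alpha,\alpha,\beta,\beta)$. It equals $\mathbb E[\alpha^2\beta^2]$ plus a fixed linear combination of products of at least two moments.

Both $\alpha$ and $\beta$ vanish outside an event of probability less than $\delta_0$, and $\alpha$ is bounded. If the two factors $\beta$ occur in the same moment, that moment is $O(\mathbb E\beta^2)$ and another moment is $O(\delta_0)$. If they occur in different moments, each of these is $O((\delta_0\mathbb E\beta^2)^{1/2})$ by the Cauchy–Schwarz inequality. Hence
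$$\tfrac12\partial_\zeta^2u=\mathbb E[\alpha^2\beta^2]+O(\delta_0\,\mathbb E\beta^2). \tag{A.2}$$

For each bijection $\sigma$ in (A.1) we have $\beta_J=\sum_{i\in I\setminus J}\beta_{I-i+\sigma(i)}$. Since all $r_{ij}\le1$, it follows that
$$\sum_Jr_J\beta_J^2\ \lesssim\ \sum_{i,j}r_{ij}\,\beta_{I-i+j}^2\ \le\ g^{-2}\sum_Jr_J\alpha_J^2\beta_J^2 .$$
Thus $\mathbb E\beta^2\lesssim\mathbb E[\alpha^2\beta^2]$. By (A.2), $\partial_\zeta^2u\ge0$ once $\delta_0$ is small enough. This proves 2. ∎

## References

[1] G. Biondini and Y. Kodama, On a family of solutions of the Kadomtsev–Petviashvili equation which also satisfy the Toda lattice hierarchy, *J. Phys. A* **36** (2003) 10519–10536.

[2] G. Biondini and S. Chakravarty, Soliton solutions of the Kadomtsev–Petviashvili II equation, *J. Math. Phys.* **47** (2006) 033514.

[3] S. Chakravarty and Y. Kodama, Classification of the line-soliton solutions of KPII, *J. Phys. A* **41** (2008) 275209.

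[4] Y. Kodama and L. Williams, The Deodhar decomposition of the Grassmannian and the regularity of KP solitons, *Adv. Math.* **244** (2013) 979–1032.

[5] Y. Kodama and L. Williams, KP solitons and total positivity for the Grassmannian, *Invent. Math.* **198** (2014) 637–699.

[6] R. Karpman and Y. Kodama, Triangulations and soliton graphs for totally positive Grassmannian, arXiv:1808.01587.

[7] P. Galashin, A. Postnikov and L. Williams, Higher secondary polytopes and regular plabic graphs, arXiv:1909.05435.

[8] A. Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.

[9] D. Speyer and L. Williams, The tropical totally positive Grassmannian, *J. Algebraic Combin.* **22** (2005) 189–210.

[10] D. Speyer and L. Williams, The positive Dressian equals the positive tropical Grassmannian, arXiv:2003.10231.

[11] N. Early and T. Lam, Noncrossing duality and the geometry of positive tropical linear spaces, arXiv:2604.25212.

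[12] A. Massarenti and R. Rischter, Non-secant defectivity via osculating projections, arXiv:1610.09332.

[13] A. Dickenstein, S. Di Rocco and R. Piene, Higher order duality and toric embeddings, arXiv:1111.4641.

[14] J. Draisma, A tropical approach to secant dimensions, *J. Pure Appl. Algebra* **212** (2008) 349–363.

[15] A. Dress and W. Wenzel, Valuated matroids, *Adv. Math.* **93** (1992) 214–250.

[16] G. Mikhalkin, Enumerative tropical algebraic geometry in $\mathbb R^2$, *J. Amer. Math. Soc.* **18** (2005) 313–377.
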